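\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\dyad}{\dot\Delta}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
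\newcommand{\B}[1]{\dot B^{#1}_{2,1}}
\newcommand{\Bneg}{\dot B^{\sigma_1}_{2,\infty}}
\newcommand{\Bnd}{\mathfrak B^{\sigma_1}_{2,\infty}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of sharp decay for Oldroyd-B]
{A short proof of the sharp decay characterization for the Oldroyd-B
system with only velocity dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider small solutions of the incompressible Oldroyd-B system on
$\R^d$, $d\ge2$, with viscosity but without relaxation or diffusion of the
stress. Chen, Fei, Liu and Wu recently determined the data for which
$U=(u,\Lambda^{-1}\Pj\diver\tau)$ obeys an upper, or a two-sided, algebraic
decay bound, and showed that $U$ is then asymptotic to its linear evolution.
We give a short proof of their theorem in its full range. It rests on one
Lyapunov inequality for a family of weighted dyadic sums, each of which is
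finite for every critical solution. This inequality bounds each
low-frequency block of the nonlinear error by a summable factor times a
weighted sum of the data. No discrete Gronwall lemma, approximation scheme
or spectral analysis is needed. We also extend the linear asymptotics and
the two-sided characterization to the critical index $\sigma=d/2-1$, which
was left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model}
The Oldroyd-B system \cite{Oldroyd} couples the velocity $u$ of a
viscoelastic fluid to a symmetric stress tensor $\tau$. When viscosity is
the only source of dissipation, it reads, on $[0,\infty)\times\R^d$ with
$d\ge2$,
\begin{equation}\label{OB}
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\nu_1\diver\tau,\\
\partial_t\tau+u\cdot\nabla\tau+Q(\tau,\nabla u)=\nu_2D(u),\\
\diver u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0).
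\end{cases}
\end{equation}
The constants $\nu,\nu_1,\nu_2$ are positive. Our conventions are
$(\nabla u)_{ij}=\partial_ju^i$ and $(\diver\tau)^i=\partial_j\tau^{ij}$.
With $D(u)$ and $W(u)$ the symmetric and antisymmetric parts of $\nabla u$,
\[
Q(\tau,\nabla u)=\tau W(u)-W(u)\tau+b\bigl(D(u)\tau+\tau D(u)\bigr),
\qquad b\in[-1,1].
\]
Small global solutions were constructed by Zhu \cite{Zhu} in Sobolev spaces,
by Chen and Hao \cite{ChenHao} in critical Besov spaces, and by Zhai
\cite{Zhai} in an $L^p$ setting. Wan \cite{Wan} and Zhai \cite{ZhaiDecay}
gave sufficient conditions for algebraic decay.

\subsection{Sharp decay characterization and the active pair}
For the Navier-Stokes equations, Wiegner \cite{Wiegner} transferred decay
from the heat flow to the solution, and Skal\'ak \cite{Skalak} proved the
converse; see also \cite{BPZ}. Brandolese \cite{Brandolese} described the
data with a two-sided rate through their dyadic blocks. Characterizations of
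this kind in critical spaces were later found for compressible fluids
\cite{BSXZ}, for partially dissipative hyperbolic systems \cite{SXZ}, and
for Oldroyd-B fluids with stress diffusion \cite{CFLWp}.

In \eqref{OB} the stress need not decay, because $(0,\tau_0)$ is a steady
state whenever $\diver\tau_0$ is a gradient. Let $\Pj$ be the Leray
projection, let $\Lambda=(-\Delta)^{1/2}$, and put
\[
s_c=\frac d2-1,\quad \beta=\frac{\nu_2}2,\quad
\cT=\Lambda^{-1}\Pj\diver,\quad z=\cT\tau,\quad U=(u,z).
\]
The linearized equations close on the \emph{active pair} $U$, and their
solution is
\[
U_L(t)=e^{t\cL}U_0,\qquad
\cL=\begin{pmatrix}-\nu\Lambda^2&\nu_1\Lambda\\-\beta\Lambda&0\end{pmatrix}.
\]
Chen, Fei, Liu and Wu \cite{CFLW} characterized the decay of $U$ with no
decay assumption on $\tau$. Theirs is the only earlier proof that we know,
and our purpose is to give a simpler one.

\subsection{Main results}
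The Besov spaces and the splitting $f=f^\ell+f^h$ are defined in
Appendix~\ref{app}. The solutions under study are the following.

\begin{theorem}[{\cite[Theorem 1.2 and Proposition 3.1]{ChenHao}}]
\label{thm:global}
Suppose that $\diver u_0=0$, that $\tau_0$ is symmetric, and that
$\cX_0:=\norm{u_0}_{\B{s_c}}+\norm{\tau_0}_{\B{s_c}\cap\B{d/2}}$
is small enough. Then \eqref{OB} has a unique global solution, continuous in
time with values in these spaces, such that
\begin{multline}\label{global}
\sup_{t\ge0}\bigl(\norm{u}_{\B{s_c}}+\norm{\tau}_{\B{s_c}\cap\B{d/2}}\bigr)\\
+\int_0^\infty\bigl(\norm{u}_{\B{d/2+1}}+\norm{z^\ell}_{\B{d/2+1}}
+\norm{z^h}_{\B{d/2}}\bigr)\dd t\le C\cX_0 .
\end{multline}
\end{theorem}

The version of this theorem assumed in \cite{CFLW} also contains the bound
\begin{equation}\label{rho}
\sum_{l\in\Z}\rho_l\le C\cX_0,\qquad
\rho_l:=2^{ls_c}\sup_{t\ge0}\norm{\dyad_l(u,\tau)(t)}_{L^2}.
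\end{equation}
For completeness, we deduce \eqref{rho} from \eqref{global} in
Appendix~\ref{app}.

\begin{definition}
For $\sigma\le s_c$, the hybrid norm of a pair $V=(v,y)$ is
\[
\norm V_{\cH^\sigma}=\norm{V^\ell}_{\B\sigma}+\norm{v^h}_{\B{s_c}}
+\norm{y^h}_{\B{s_c+1}}.
\]
The class $\mathfrak B^s_{2,\infty}$ is the set of
$f\in\dot B^s_{2,\infty}$ such that
$\inf_k2^{sj_k}\norm{\dyad_{j_k}f}_{L^2}>0$ for some infinite sequence of
integers $j_1>j_2>\cdots$ with $\sup_k(j_k-j_{k+1})<\infty$.
\end{definition}

\begin{theorem}[Chen, Fei, Liu and Wu {\cite[Theorem 1.5]{CFLW}}]
\label{thm:main}
Let $d\ge2$, $-d/2<\sigma_1<\sigma\le s_c$ and
$\alpha=(\sigma-\sigma_1)/2$. There is $\varepsilon_0>0$, independent of
$\sigma$, such that the solution of Theorem~\ref{thm:global} has the
following properties when $\cX_0\le\varepsilon_0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt]
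\item \textbf{Upper bound.} We have $U_0^\ell\in\Bneg$ if and only if
$\sup_{t\ge0}(1+t)^\alpha\norm{U(t)}_{\cH^\sigma}<\infty$.
\item \textbf{Linear asymptotics.} Let $\sigma<s_c$. Under the conditions
in \textup{(i)},
\[
\norm{U(t)-U_L(t)}_{\cH^\sigma}=o(t^{-\alpha})\qquad\text{as }t\to\infty.
\]
\item \textbf{Two-sided bound.} Let $\sigma<s_c$. We have $U_0^\ell\in\Bnd$
if and only if $t^\alpha\norm{U(t)}_{\cH^\sigma}$ stays between two positive
constants for all large $t$.
\end{enumerate}
\end{theorem}

A short additional argument settles the case left open in
\cite[Remark 5.5]{CFLW}.

\begin{theorem}\label{thm:end}
Parts \textup{(ii)} and \textup{(iii)} of Theorem~\ref{thm:main} also hold
for $\sigma=s_c$.
\end{theorem}

\subsection{Novelty and strategy of the proof}
The proof in \cite{CFLW} estimates the nonlinearity four times: for a
critical Lyapunov inequality, for the propagation of the $\Bneg$ norm, for
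the inverse implication, and for the vanishing of a dyadic tail. We estimate
it once.

Let $\cE_j(V)$ be the critical size of the $j$th block of $V$. We sum these
sizes with weight one below a frequency $2^m$ and with a smaller weight above
it, and call the result $[\cE(V)]_m$. Proposition~\ref{prop:key} says that at
low frequencies
\begin{equation}\label{intro}
[\cE(U(t))]_m\ \text{ is nonincreasing in }t,\qquad
\cE_j\bigl(U(t)-U_L(t)\bigr)\le C\eta_j\,[\cE(U_0)]_j,
\end{equation}
where $\sum_j\eta_j\le C\cX_0$. This holds for every small solution, with no
negative regularity assumed. It simplifies the proof in four ways.

\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt]
\item \textbf{One Lyapunov inequality.}
The largest $m$ gives the critical inequality, and the other values propagate
the $\Bneg$ norm. Every weight is at most one, so each quantity that we
absorb is finite by \eqref{global}. No approximate solutions are needed.

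\item \textbf{The inverse implication by absorption.}
If $U$ decays, \eqref{intro} bounds $[\cE(U_0)]_m$ by the desired power of
$2^m$ plus half of itself. This replaces the discrete Gronwall argument of
\cite[Lemmas 5.2 and B.4]{CFLW}.

\item \textbf{No separate tail estimate.}
The gain in part (ii) is the fact that $\eta_j\to0$. This replaces the
truncation argument of \cite[Lemma 5.3]{CFLW}.

\item \textbf{Fewer tools.}
The low-frequency source is a sum of plain products, so we never estimate
$[\cT,u\cdot\nabla]$ or $[\Lambda,u\cdot\nabla]$. One energy identity gives
both the upper and the lower linear bound, without computing the semigroup.
\end{enumerate}

Several ingredients are borrowed. From \cite{CFLW} we keep the evaluation of
the $j$th block at time $4^{-j}$, the use of a summable sequence built from
\eqref{rho} in the dyadic source estimate, and the splitting of the error near
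the frequency $t^{-1/2}$. Lemma~\ref{lem:identity} is an identity of Zhu
\cite{Zhu}, also used in \cite{ChenHao,CFLW}. The block energies follow
Danchin \cite{Danchin} and \cite{ChenHao}. The unknown $w$ below is an
analogue of the effective velocity of Haspot \cite{Haspot}; compare
\cite{Zhai,CFLWp}. Proposition~\ref{prop:linear} is the linear
characterization of \cite{Brandolese,BSXZ,CFLW}. Section~\ref{sec:upper} uses
Schonbek's Fourier splitting \cite{Schonbek} together with a propagated
negative norm, as in \cite{GuoWang,XinXu}. The weighted sums are a one-sided
$\ell^1$ form of Tao's frequency envelopes \cite{Tao}, and are closely related
to Peetre's $K$-functional. Our contribution is \eqref{intro}, the reduction
of Theorem~\ref{thm:main} to it, and Theorem~\ref{thm:end}. The only results
used without proof are Theorem~\ref{thm:global} and the textbook inequalities
in Appendix~\ref{app}.

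\subsection{Notation and organization}
We write $\norm\cdot$ for the $L^2$ norm, $f_j=\dyad_jf$,
$j\wedge k=\min\{j,k\}$ and $x_+=\max\{x,0\}$. The symbols $u_0,\tau_0,U_0$
always denote initial values. We set
\[
\gamma=s_c-\sigma_1\in(0,d-1),\qquad R=U-U_L.
\]
The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, depend
only on $d,\nu,\nu_1,\nu_2,b,\sigma_1$ and the dyadic decomposition with its
threshold. A constant $C_*$ may also depend on $\sigma$ and on the solution.
Every smallness condition has the form $C\cX_0\le1$.

Dyadic blocks of solutions are locally absolutely continuous in time with
values in $L^2$, and differential inequalities hold almost everywhere. We may
divide an energy inequality by the norm being differentiated, since the
derivative of that norm vanishes almost everywhere on its zero set.

Section~\ref{sec:linear} treats the linear system, Section~\ref{sec:key}
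proves \eqref{intro}, and Section~\ref{sec:upper} gives the upper bound.
Section~\ref{sec:proof} finishes the proofs of Theorems~\ref{thm:main}
and~\ref{thm:end}.

\section{Decay characterization for the linear system}\label{sec:linear}

\subsection{Dyadic energies}
Put $\mu=\beta\nu_1/\nu$, and let $J$ be the least nonnegative integer with
$\nu4^J\ge6\mu$. To a pair $V=(v,y)$ of divergence-free fields we attach
$w=\nu\Lambda y-\beta v$ and the seminorms
\begin{align*}
\cE_j(V)&=2^{js_c}
\begin{cases}
\bigl(\norm{w_j}^2+\beta^2\norm{v_j}^2+2\beta\nu_1\norm{y_j}^2\bigr)^{1/2},
 &j\le J,\\
2\norm{w_j}+\beta\norm{v_j},&j>J,
\end{cases}\\
\cD_j(V)&=
\begin{cases}
4^j\cE_j(V),&j\le J,\\
2^{js_c}\bigl(\norm{w_j}+4^j\norm{v_j}\bigr),&j>J.
\end{cases}
\end{align*}
Then $\cE_j(V)\simeq2^{js_c}\norm{V_j}$ for $j\le J$, and
$\cE_j(V)\simeq2^{js_c}(\norm{v_j}+2^j\norm{y_j})$ for $j>J$. Moving the
threshold between low and high frequencies affects finitely many blocks.
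Hence, for $\sigma_1<\sigma\le s_c$,
\begin{equation}\label{equiv}
\norm V_{\cH^\sigma}\simeq\sum_{j\in\Z}2^{(\sigma-s_c)(j\wedge J)}\cE_j(V),
\qquad \cD_j(V)\gtrsim4^{j\wedge J}\cE_j(V).
\end{equation}
The conditions on the data in Theorem~\ref{thm:main} concern the sequence
\[
a_j:=2^{-j\gamma}\cE_j(U_0)\simeq2^{j\sigma_1}\norm{\dyad_jU_0},
\qquad j\le J.
\]
In particular, $U_0^\ell\in\Bneg$ exactly when $(a_j)$ is bounded.

\subsection{Low- and high-frequency estimates}

\begin{lemma}\label{lem:low}
If $\partial_tV=\cL V+F$ and $j\le J$, then
\[
-C4^j\cE_j(V)-C2^{js_c}\norm{F_j}\le\ddt\cE_j(V)
\le-c4^j\cE_j(V)+C2^{js_c}\norm{F_j}.
\]
\end{lemma}

\begin{proof}
First let $F=0$. Then $\partial_tw=-\beta\nu_1\Lambda y$. With
$X=\beta^2\nu_1\langle\Lambda y_j,v_j\rangle_{L^2}$ we find
\begin{gather*}
\frac12\ddt\norm{w_j}^2=X-\beta\nu\nu_1\norm{\Lambda y_j}^2,\qquad
\frac12\ddt\beta^2\norm{v_j}^2=X-\beta^2\nu\norm{\Lambda v_j}^2,\\
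\frac12\ddt\,2\beta\nu_1\norm{y_j}^2=-2X.
\end{gather*}
The terms $X$ cancel in the sum, so $-\ddt\cE_j(V)^2\simeq4^j\cE_j(V)^2$.
Since $\cE_j$ is a Hilbert seminorm, a force changes this derivative by at
most $2\cE_j(V)\cE_j(F)\lesssim\cE_j(V)2^{js_c}\norm{F_j}$.
\end{proof}

\begin{lemma}\label{lem:high}
Let $\bar u$ be divergence-free and bounded in $x$ for almost every $t$.
Suppose that
\[
\partial_tv+\nu\Lambda^2v-\nu_1\Lambda y=F,\qquad
\partial_tw+\Pj(\bar u\cdot\nabla w)+\beta\nu_1\Lambda y=G.
\]
Then, for $j>J$,
\[
\ddt\cE_j(V)+c\cD_j(V)\le C2^{js_c}
\bigl(\norm{F_j}+\norm{G_j}+\norm{[\dyad_j,\bar u\cdot\nabla]w}\bigr).
\]
\end{lemma}

\begin{proof}
Substitute $\beta\nu_1\Lambda y=\mu(w+\beta v)$ in both equations, apply
$\dyad_j$, and test with $w_j$ and $v_j$. As $\Pj w_j=w_j$ and
$\langle\bar u\cdot\nabla w_j,w_j\rangle_{L^2}=0$, we obtain
\begin{align*}
\ddt\norm{w_j}+\mu\norm{w_j}
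&\le\mu\beta\norm{v_j}+\norm{G_j}+\norm{[\dyad_j,\bar u\cdot\nabla]w},\\
\ddt\beta\norm{v_j}+\frac9{16}\nu4^j\beta\norm{v_j}
&\le\mu\norm{w_j}+\mu\beta\norm{v_j}+\beta\norm{F_j}.
\end{align*}
Add twice the first line to the second, and use $3\mu\le\nu4^j/8$.
\end{proof}

With $\bar u$ and the forces equal to zero, the two lemmas give
\begin{equation}\label{linear}
\begin{aligned}
e^{-C4^jt}\cE_j(U_0)\le\cE_j(U_L(t))&\le e^{-c4^jt}\cE_j(U_0)&&(j\le J),\\
\cE_j(U_L(t))&\le e^{-ct}\cE_j(U_0)&&(j>J).
\end{aligned}
\end{equation}

\subsection{Two-sided decay}

\begin{proposition}\label{prop:linear}
Let $\norm{U_0}_{\cH^{s_c}}<\infty$, $U_0^\ell\in\Bneg$ and
$\sigma_1<\sigma\le s_c$. Then $t^\alpha\norm{U_L(t)}_{\cH^\sigma}$ is
bounded. Its lower limit as $t\to\infty$ is positive if and only if
$U_0^\ell\in\Bnd$.
\end{proposition}

\begin{proof}
By \eqref{equiv} and \eqref{linear},
\[
c\sum_{j\le J}(4^jt)^\alpha e^{-C4^jt}a_j
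\le t^\alpha\norm{U_L(t)}_{\cH^\sigma}
\le C\sum_{j\le J}(4^jt)^\alpha e^{-c4^jt}a_j+C_*t^\alpha e^{-ct}.
\]
The right side is bounded because $(a_j)$ is bounded and $\alpha>0$.

Suppose that $a_{j_k}\ge c_0>0$ along a decreasing sequence with gaps at most
$M$. For each large $t$ there is $k$ with $4^{-M}\le4^{j_k}t\le1$. This one
term bounds the left side away from zero.

Suppose instead that $U_0^\ell\notin\Bnd$. For each $n\ge1$ there is an
integer $m_n\le-n$ such that $a_j<1/n$ whenever $|j-m_n|\le n$. Otherwise the
indices $j\le0$ with $a_j\ge1/n$ would form an infinite set with gaps at most
$2n+1$. At $t=4^{-m_n}$ the sum on the right equals
$\sum_{i\le J-m_n}4^{i\alpha}e^{-c4^i}a_{m_n+i}$, which tends to zero by
dominated convergence.
\end{proof}

\section{Critical solutions and a weighted Lyapunov inequality}
\label{sec:key}

From now on $(u,\tau)$ is the solution of Theorem~\ref{thm:global}. We
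abbreviate $\cE_j=\cE_j(t)=\cE_j(U(t))$, and likewise $\cD_j$. By
\eqref{global},
\begin{equation}\label{finite}
\sup_{t\ge0}\sum_j\cE_j(t)+\int_0^\infty\sum_j\cD_j\dd t<\infty.
\end{equation}

\subsection{The nonlinear active system}
Set
\[
q=\Lambda z=\Pj\diver\tau,\qquad p=\Delta^{-1}\diver\diver\tau,\qquad
S=(\tau-pI)(\nabla u)^\top+Q(\tau,\nabla u).
\]
The map $\tau\mapsto p$ is a bounded Fourier multiplier.

\begin{lemma}\label{lem:identity}
We have $\Pj\diver\bigl(u\cdot\nabla\tau+Q(\tau,\nabla u)\bigr)
=\Pj(u\cdot\nabla q)+\Pj\diver S$.
\end{lemma}

\begin{proof}
The tensor $\tilde\tau=\tau-pI$ has divergence $q$. Since
$\diver(u\cdot\nabla(pI))$ is a gradient, we may replace $u\cdot\nabla\tau$ by
$u\cdot\nabla\tilde\tau$. Then $\diver u=0$ gives
$\partial_j(u^k\partial_k\tilde\tau^{ij})
=u\cdot\nabla q^i+\partial_k(\tilde\tau^{ij}\partial_ju^k)$.
\end{proof}

As $\diver D(u)=\frac12\Delta u$ and $u\cdot\nabla q=\diver(q\otimes u)$,
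system \eqref{OB} yields
\begin{equation}\label{active}
\partial_tU=\cL U+\cN,\qquad
\cN=-\bigl(\Pj(u\cdot\nabla u),\ \cT(q\otimes u+S)\bigr).
\end{equation}
For $w=\nu q-\beta u$ this gives
$\partial_tw+\Pj(u\cdot\nabla w)+\beta\nu_1q=-\nu\Pj\diver S$.
Lemmas~\ref{lem:low} and~\ref{lem:high} therefore show that
\begin{equation}\label{block}
\ddt\cE_j+c\cD_j\le C\cF_j\qquad(j\in\Z),
\end{equation}
where
\[
\cF_j=2^{js_c}
\begin{cases}
\norm{\dyad_j\cN},&j\le J,\\
\norm{\dyad_j(u\cdot\nabla u)}+2^j\norm{\dyad_jS}
+\norm{[\dyad_j,u\cdot\nabla]w},&j>J.
\end{cases}
\]

\subsection{Weighted sums}
Fix $\delta\in(0,1)$ so small that $\theta:=d-1-\delta>\gamma$. This is
possible because $\sigma_1>-d/2$. For an integer $m\le J$ and a nonnegative
sequence $x=(x_k)_{k\in\Z}$, define
\[
[x]_m=\sum_{k\in\Z}\omega_m(k)\,x_k,\qquad
\omega_m(k)=2^{-\theta((k\wedge J)-m)_+}.
\]
Thus $\sum_{k\le m}x_k\le[x]_m\le[x]_J=\sum_kx_k$.

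\begin{lemma}\label{lem:sum}
Let $x,y$ be nonnegative sequences, and let $A,\lambda_j\ge0$ with
$\sum_{j\le J}\lambda_j\le\lambda$. If
\[
y_j\le A2^{j\gamma}+\lambda_j[x]_j\quad(j\le J),\qquad
\sum_{j>J}y_j\le A+\lambda[x]_J,
\]
then $[y]_m\le CA2^{m\gamma}+2\lambda[x]_m$ for all $m\le J$.
\end{lemma}

\begin{proof}
For $j\le J$, subadditivity of the positive part gives
$\omega_m(j)\omega_j(k)\le\omega_m(k)$, and hence
$\omega_m(j)[x]_j\le[x]_m$. Also
$\sum_{j\le J}\omega_m(j)2^{j\gamma}\le C2^{m\gamma}$, since
$0<\gamma<\theta$. Multiply the hypotheses by $\omega_m(j)$ and $\omega_m(J)$
respectively, and add.
\end{proof}

\subsection{Estimate for the nonlinear terms}
With $\rho_l$ as in \eqref{rho}, put
\begin{equation}\label{eta}
\eta_j=\sum_{l\in\Z}2^{-\delta|j-(l\wedge J)|}\rho_l\quad(j\le J),
\qquad\text{so that}\qquad\sum_{j\le J}\eta_j\le C\cX_0.
\end{equation}

\begin{lemma}\label{lem:source}
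For almost every $t$,
\[
\cF_j\le C\eta_j[\cD]_j\quad(j\le J),\qquad
\sum_{j>J}\cF_j\le C\cX_0[\cD]_J.
\]
\end{lemma}

\begin{proof}
The second bound follows from \eqref{product}, \eqref{commutator} and
\eqref{global}:
\[
\sum_{j>J}\cF_j\lesssim
\bigl(\norm u_{\B{s_c}}+\norm\tau_{\B{d/2}}+\norm w_{\B{s_c}}\bigr)
\norm{\nabla u}_{\B{d/2}}\lesssim\cX_0\sum_k\cD_k.
\]

Now let $j\le J$. The operators $\Pj$ and $\cT$ are bounded on $L^2$. By
\eqref{active}, it is thus enough to consider products $fg$, where $f$ is a
component of $(u,\tau,p)$ and $g$ is a component of $(\nabla u,q)$. We claim
that
\begin{equation}\label{claim}
2^{js_c}\norm{\dyad_j(f_lg_k)}\lesssim
2^{-\delta|j-(l\wedge J)|}\rho_l\cdot\omega_j(k)\cD_k\qquad(k,l\in\Z).
\end{equation}
Summing over $k$ and $l$ then proves the lemma. We have
$\norm{f_l}\lesssim2^{-ls_c}\rho_l$. By \eqref{trilinear} and the sentence
after it, we may assume that the two largest of $j,k,l$ differ by at most~$2$.

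If $k\le J+2$, then $\norm{g_k}\lesssim2^{-kd/2}\cD_k$. By \eqref{trilinear},
the left side of \eqref{claim} is at most $C\Gamma\rho_l\cD_k$, where
\[
\Gamma=2^{(j-l)s_c+\frac d2(\min\{j,k,l\}-k)}\simeq
\begin{cases}
1&\text{if $k$ is smallest, so that }|j-l|\le2,\\
2^{-(j-l)}&\text{if $l$ is smallest, so that }|j-k|\le2,\\
2^{-(d-1)(k-j)}&\text{if $j$ is smallest, so that }|k-l|\le2.
\end{cases}
\]
Since $\delta<1$ and $\delta+\theta=d-1$, in each case
$\Gamma\lesssim2^{-\delta|j-l|-\theta(k-j)_+}$. Replacing $k,l$ by
$k\wedge J$, $l\wedge J$ can only increase this bound, which gives
\eqref{claim}.

If $k\ge J+3$, then $|k-l|\le2$, so $k,l>J\ge0$. As $s_c\ge0$, we have
$\norm{f_l}\lesssim\rho_l$ and $\norm{g_k}\lesssim\cD_k$. By
\eqref{trilinear}, the left side of \eqref{claim} is at most
$C2^{(d-1)j}\rho_l\cD_k$, while the right side equals
$2^{(d-1)(j-J)}\rho_l\cD_k$.
\end{proof}

\subsection{The Lyapunov inequality}

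\begin{proposition}\label{prop:key}
If $\cX_0$ is small enough, then for $m,j\le J$ and $0\le s\le t$,
\begin{gather}
[\cE(t)]_m+c\int_s^t[\cD]_m\dd t'\le[\cE(s)]_m,\label{lyap}\\
\cE_j(R(t))\le C\eta_j\int_0^te^{-c4^j(t-t')}[\cD(t')]_j\dd t'
\le C\eta_j[\cE(0)]_j.\label{error}
\end{gather}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:source} and Lemma~\ref{lem:sum} with $A=0$ give
\begin{equation}\label{FD}
[\cF]_m\le C\cX_0[\cD]_m.
\end{equation}
Integrate \eqref{block} over $[s,t]$, multiply by $\omega_m(j)$ and sum over
$j$. The integral of $[\cD]_m$ is finite by \eqref{finite}, so \eqref{FD}
lets us absorb the source. This proves \eqref{lyap}.

The error satisfies $\partial_tR=\cL R+\cN$ and $R(0)=0$.
Lemmas~\ref{lem:low} and~\ref{lem:source} give the first inequality in
\eqref{error}, and \eqref{lyap} with $m=j$ gives the second.
\end{proof}

\section{Upper decay for the nonlinear system}\label{sec:upper}

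Splitting the sum in \eqref{equiv} at $m\le J$ gives, for any pair $V$,
\begin{equation}\label{split}
\norm V_{\cH^\sigma}\le C_*4^{m\alpha}\sup_{j\le m}2^{-j\gamma}\cE_j(V)
+C2^{-m(s_c-\sigma)}\norm V_{\cH^{s_c}}.
\end{equation}
For $t\ge K\ge1$, let $m(t,K)\le0$ be the integer $m$ with $K\le4^mt<4K$.

\begin{proposition}\label{prop:upper}
If $U_0^\ell\in\Bneg$, then for $t\ge0$, $m\le J$ and
$\sigma_1<\sigma\le s_c$,
\begin{equation}\label{upper}
[\cE(t)]_m\le C_*2^{m\gamma},\qquad
\norm{U(t)}_{\cH^\sigma}\le C_*(1+t)^{-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
The first bound holds at $t=0$ by Lemma~\ref{lem:sum} with $\lambda=0$, and
it persists by \eqref{lyap}.

The function $E(t):=[\cE(t)]_J\simeq\norm{U(t)}_{\cH^{s_c}}$ is nonincreasing.
Hence, for $s\le t$, \eqref{equiv} gives
\[
[\cD(s)]_J\ge c4^m\sum_{k>m}\cE_k(s)\ge c4^m\bigl(E(t)-C_*2^{m\gamma}\bigr).
\]
Integrating over $s\in[t/2,t]$ and using \eqref{lyap}, we find a constant
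$C_1\ge1$ such that
\[
E(t)\le C_*2^{m\gamma}+\frac{C_1}{4^mt}E(t/2).
\]
Take $K=2^{1+\gamma/2}C_1$ and $m=m(t,K)$. Then $\phi(t)=t^{\gamma/2}E(t)$
satisfies $\phi(t)\le C_*+\frac12\phi(t/2)$ for $t\ge K$. Since $\phi$ is
bounded on $[0,K]$, it is bounded. This is the second bound for $\sigma=s_c$.
For other $\sigma$, apply \eqref{split} to $U(t)$, with $m=m(t,1)$ if $t\ge1$
and with $m=0$ if $t<1$.
\end{proof}

\section{Proof of the nonlinear characterization}\label{sec:proof}

\subsection{From decay to initial regularity}

\begin{lemma}\label{lem:inverse}
Let $\sigma_1<\sigma\le s_c$. If $\norm{U(t)}_{\cH^\sigma}=O(t^{-\alpha})$ as
$t\to\infty$, then $U_0^\ell\in\Bneg$.
\end{lemma}

\begin{proof}
For all sufficiently negative $j$, the hypothesis and \eqref{equiv} give
$\cE_j(U(4^{-j}))\le C_*2^{j(s_c-\sigma)}4^{j\alpha}=C_*2^{j\gamma}$.
By \eqref{linear} and \eqref{error},
\[
\cE_j(0)\le C\cE_j\bigl(U_L(4^{-j})\bigr)
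\le C_*2^{j\gamma}+C\eta_j[\cE(0)]_j.
\]
Enlarge $C_*$ so that this covers the finitely many other $j\le J$, and so
that $\sum_{j>J}\cE_j(0)\le C_*$. Lemma~\ref{lem:sum} and \eqref{eta} yield
\[
[\cE(0)]_m\le C_*2^{m\gamma}+C\cX_0[\cE(0)]_m\qquad(m\le J).
\]
The last term is finite and can be absorbed. Thus
$a_m\le2^{-m\gamma}[\cE(0)]_m\le C_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{Part} (i) follows from Proposition~\ref{prop:upper} and
Lemma~\ref{lem:inverse}.

\smallskip
\emph{Part} (ii). By \eqref{error} and \eqref{upper}, we have
$2^{-j\gamma}\cE_j(R(t))\le C_*\eta_j$ for $j\le J$.
Propositions~\ref{prop:linear} and~\ref{prop:upper}, at the index $s_c$, give
$\norm{R(t)}_{\cH^{s_c}}\le C_*t^{-\gamma/2}$. For $t\ge K\ge1$, inequality
\eqref{split} with $m=m(t,K)$ now reads
\[
t^\alpha\norm{R(t)}_{\cH^\sigma}
\le C_*K^\alpha\sup_{j\le m(t,K)}\eta_j+C_*K^{-(s_c-\sigma)/2}.
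\]
By \eqref{eta}, $\eta_j\to0$ as $j\to-\infty$. Let $t\to\infty$ and then
$K\to\infty$.

\smallskip
\emph{Part} (iii). Each of the two conditions implies $U_0^\ell\in\Bneg$, the
first by definition and the second by Lemma~\ref{lem:inverse}. So we may
assume this. Then $t^\alpha\norm{U(t)}_{\cH^\sigma}$ is bounded by (i), and by
(ii) it has the same lower limit as $t^\alpha\norm{U_L(t)}_{\cH^\sigma}$.
By Proposition~\ref{prop:linear}, that limit is positive exactly when
$U_0^\ell\in\Bnd$. \qed

\subsection{The critical index}
This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:end}]
The deduction of (iii) from (i) and (ii) did not use $\sigma<s_c$, so it
suffices to prove (ii). Let $U_0^\ell\in\Bneg$, so that
$E(t)\le C_*(1+t)^{-\gamma/2}$. For $m\le J$ set
\[
T_m(t)=\sum_{j>m}\cE_j(t),\qquad
\Phi_m=\limsup_{t\to\infty}t^{\gamma/2}T_m(t),\qquad
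\Phi=\sup_{m\le J}\Phi_m<\infty.
\]

\emph{Step 1: $\Phi=0$.} By \eqref{equiv}, half of the dissipation in
\eqref{block} dominates $\kappa\cE_j$ for all $j>m$, where $\kappa=c4^m$.
Multiply \eqref{block} by $e^{\kappa t}$, integrate, and sum over $j>m$. By
\eqref{FD}, the total source is at most $C\cX_0\sum_k\cD_k$. The other half of
the dissipation absorbs the terms with $k>m$. For any $n<m$, the remaining
terms satisfy $\sum_{k\le m}\cD_k\le4^nE+4^mT_n$. Therefore
\[
T_m(t)\le e^{-\kappa t}E(0)
+C\cX_0\int_0^te^{-\kappa(t-s)}\bigl(4^nE(s)+4^mT_n(s)\bigr)\dd s.
\]
The integral over $[0,t/2]$ is exponentially small, and $s\simeq t$ on the
rest. Hence $\Phi_m\le C_*4^{n-m}+C\cX_0\Phi$. Letting $n\to-\infty$ and
taking the supremum over $m$ gives $\Phi\le C\cX_0\Phi$, so $\Phi=0$.

\emph{Step 2: the error.} Split the integral in \eqref{error} at $t/2$. By
\eqref{lyap} and \eqref{upper},
\[
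\cE_j(R(t))\le C\eta_j\bigl(e^{-c4^jt/2}[\cE(0)]_j+E(t/2)\bigr)
\le C_*\eta_jt^{-\gamma/2}\qquad(j\le J).
\]
For fixed $m$, Step 1 and \eqref{linear} give
$\sum_{j>m}\cE_j(R(t))=o(t^{-\gamma/2})$. Thus
\[
\limsup_{t\to\infty}t^{\gamma/2}\norm{R(t)}_{\cH^{s_c}}
\le C_*\sum_{j\le m}\eta_j,
\]
and the right side tends to zero as $m\to-\infty$.
\end{proof}

\appendix
\section{Littlewood-Paley preliminaries}\label{app}

We use the homogeneous blocks $\dyad_j$ of \cite[Chapter 2]{BCD}, with Fourier
support in $\{\frac342^j\le|\xi|\le\frac832^j\}$. The norm of
$f\in\mathcal S_h'$ in $\dot B^s_{2,r}$ is the $\ell^r(\Z)$ norm of
$(2^{js}\norm{f_j})_j$. For a fixed integer $j_0$ we put
$f^\ell=\sum_{j\le j_0}f_j$ and $f^h=f-f^\ell$.

Bernstein's inequalities $\norm{f_j}_{L^\infty}\lesssim2^{jd/2}\norm{f_j}$ and
$\norm{\dyad_jf}\lesssim2^{jd/2}\norm f_{L^1}$, together with H\"older's
inequality, give
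\begin{equation}\label{trilinear}
\norm{\dyad_j(f_lg_k)}\lesssim2^{\frac d2\min\{j,k,l\}}\norm{f_l}\,\norm{g_k}.
\end{equation}
The left side vanishes unless the two largest of $j,k,l$ differ by at most
$2$, because $\frac34\cdot2^3>2\cdot\frac83$.

We also use the classical product and commutator estimates
\cite[Theorems 2.47 and 2.52, and Lemma 2.100 in its homogeneous form]{BCD}:
\begin{align}
\norm{fg}_{\B s}&\lesssim\norm f_{\B s}\norm g_{\B{d/2}}
&&\text{for }s\in\{s_c,d/2\},\label{product}\\
\sum_{j\in\Z}2^{js_c}\norm{[\dyad_j,v\cdot\nabla]f}
&\lesssim\norm f_{\B{s_c}}\norm{\nabla v}_{\B{d/2}}
&&\text{for }\diver v=0.\label{commutator}
\end{align}

Finally, we verify \eqref{rho}. Apply $\dyad_l$ to \eqref{OB} and test the two
equations with $\nu_2u_l$ and $\nu_1\tau_l$. The coupling terms cancel because
$\tau$ is symmetric, and the viscous term has a good sign. Hence
\[
\sup_{t\ge0}\norm{(u_l,\tau_l)}\lesssim\norm{\dyad_l(u_0,\tau_0)}
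+\int_0^\infty\bigl(\norm{[\dyad_l,u\cdot\nabla](u,\tau)}
+\norm{\dyad_lQ(\tau,\nabla u)}\bigr)\dd t.
\]
Multiply by $2^{ls_c}$ and sum over $l$. By \eqref{product},
\eqref{commutator} and \eqref{global}, we get
$\sum_l\rho_l\lesssim\cX_0+\cX_0^2\lesssim\cX_0$.

\end{document}
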